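# Real quadratic Lagrange spectra and continued fractions with large partial quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quadratic Lagrange spectrum of the golden ratio, in the sense of Parkkonen and Paulin, is the whole interval $[0,3/\sqrt5-1]$. More generally, for every $k$, we determine the spectrum of almost every real quadratic number whose partial quotients are at most $k$: it is an interval with an explicit endpoint. We also show that, for every $\ell$, some real quadratic Lagrange spectrum has exactly $\ell$ gaps.

## 1. Introduction

The values of $\liminf_{q\to\infty}q\|q\xi\|$ at irrational numbers $\xi$ form, up to inversion, the classical Lagrange spectrum. This set is discrete above $1/3$ and, by a theorem of Hall [6], contains an interval starting at $0$. Its structure in between is intricate; see [4, 8].

Parkkonen and Paulin [9] replaced the rationals by the modular orbit of a real quadratic number $\alpha$. Let $\sigma$ denote Galois conjugation and put
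$$\Theta_\alpha=\mathrm{PGL}_2(\mathbf Z)\cdot\{\alpha,\alpha^\sigma\},\qquad h(\beta)=\frac2{|\beta-\beta^\sigma|}.$$
For a real number $\xi$ outside $\mathbf Q\cup\Theta_\alpha$, set
$$c_\alpha(\xi)=\liminf_{\beta\in\Theta_\alpha,\ h(\beta)\to\infty}h(\beta)\,|\xi-\beta|.$$
The set $\mathrm{Sp}(\alpha)$ of values of $c_\alpha$ is the *quadratic Lagrange spectrum* of $\alpha$. It is compact [9], and its maximum is the *Hurwitz constant* of $\alpha$.

Bugeaud [1] proved that the Hurwitz constant of the golden ratio $\varphi$ is $3/\sqrt5-1$, and Pejković [11] proved that no Hurwitz constant is larger. Lin [7] showed that every $\mathrm{Sp}(\alpha)$ contains a Hall ray, that is, an interval $[0,c]$ with $c>0$. These results concern the two ends of the spectrum. As far as we know, the whole of $\mathrm{Sp}(\alpha)$ has not been determined for any real $\alpha$.

More is known for power series over a finite field, where the spectra are countable. Parkkonen and Paulin [10] found such spectra without gaps, and Bugeaud [2] showed that any finite number of gaps occurs. We prove that both phenomena also take place over the real numbers.

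**Theorem 1.1.** *We have*
$$\mathrm{Sp}(\varphi)=\Bigl[0,\ \frac3{\sqrt5}-1\Bigr].$$

By Pejković's theorem, $\mathrm{Sp}(\varphi)$ therefore contains every other quadratic Lagrange spectrum.

Let $\Delta$ be the discriminant of the minimal polynomial of $\alpha$ over $\mathbf Z$, and set
$$\mu(\alpha)=\min_{\beta\in\Theta_\alpha}h(\beta)|\beta|=\min_B\Bigl|\frac{|B|}{\sqrt\Delta}-1\Bigr|,$$
where $B$ runs through the middle coefficients of the minimal polynomials of the elements of $\Theta_\alpha$. We call $\alpha$ *$k$-bounded* if the partial quotients in its period are at most $k$. We say that $\alpha$ *contains* a word if that word occurs infinitely often in its continued fraction expansion.

**Theorem 1.2.** *For every $k\ge1$ there is an integer $n$ with the following property. If $\alpha$ is $k$-bounded and contains all the words of length $n$ over $\{1,\dots,k\}$, then*
$$\mathrm{Sp}(\alpha)=[0,\mu(\alpha)].$$

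Among the periods of length $N$ over $\{1,\dots,k\}$, the proportion satisfying this hypothesis tends to $1$ exponentially fast with $N$. Some hypothesis is needed, by the next result.

**Theorem 1.3.** *For every $\ell\ge1$ there is a real quadratic number $\alpha$ such that $\mathrm{Sp}(\alpha)$ consists of $[0,\mu(\alpha)]$ and exactly $\ell$ further points. In particular, this spectrum has exactly $\ell$ gaps.*

Hall's method uses thick Cantor sets, which are not available near the top of these spectra. We show instead that $\mathrm{Sp}(\alpha)$ contains all the limits of certain minima attached to pairs of rationals. To reach a given value, we approach a hyperbola by rational points whose coordinates receive large partial quotients in turn. Cusick [3] studied sums of continued fractions with large partial quotients, and the idea of choosing the partial quotients alternately appears, for sums, in the work of Shulga [12] and of Gayfulin and Nesharim [5]. We allow partial quotients of both signs, which makes the procedure stable under perturbation.

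Section 2 contains auxiliary lemmas. We prove Theorem 1.1 in Section 3, construct intervals in other spectra in Section 4, and prove Theorems 1.2 and 1.3 in Section 5.

## 2. Auxiliary lemmas on cross-ratios and continued fractions

Fix $k\ge1$. Put $t=k+2$, and define $W>1$ and $\kappa$ by
$$W+\frac1W=t,\qquad \kappa=\frac2{W^2-1}.$$
Then $W-1=[\overline{k,1}]$ and $1-1/W=[0;\overline{1,k}]$. For $k=1$ we have $W=\varphi^2=2.618\ldots$ and $\kappa=3/\sqrt5-1$. For $k\ge2$ we have $W>3.73$.

For two pairs of distinct points of $\mathbf R\cup\{\infty\}$, set
$$D(x,y;b,b')=\frac{2\,|x-b|\,|y-b'|}{|x-y|\,|b-b'|}.$$
This cross-ratio is invariant under $\mathrm{PGL}_2(\mathbf R)$ and under reversal of both pairs. Moreover $D(\xi,\infty;\beta,\beta^\sigma)=h(\beta)|\xi-\beta|$.

A pair of irrationals $(b,b')$ is *reduced* if $b>1$ and $-1<b'<0$. It then has the form $([a_0;a_1,\dots],-[0;a_{-1},a_{-2},\dots])$. By classical reduction theory, two reduced pairs are equivalent under $\mathrm{PGL}_2(\mathbf Z)$ exactly when their sequences $(a_i)_{i\in\mathbf Z}$ differ by a shift.

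Let $\mathcal E$ be the set of pairs equivalent to a reduced pair with all $a_i\le k$, and let $\mathcal E_\alpha=\{(\beta,\beta^\sigma):\beta\in\Theta_\alpha\}$. Both sets are stable under reversal. If $\alpha$ is $k$-bounded, then $\mathcal E_\alpha\subset\mathcal E$, with equality for $k=1$. We write $m(x,y)$ and $m_\alpha(x,y)$ for the infimum of $D(x,y;b,b')$ over $\mathcal E$ and over $\mathcal E_\alpha$. Thus $\mu(\alpha)=m_\alpha(\infty,0)$.

**Lemma 2.1.** *Let $(b,b')\in\mathcal E$. Then $|b-b'|\le W-1/W$, that is, $2/|b-b'|\ge\kappa W$. If $|b'|<1$, then $|b|\le W$. If moreover $bb'<0$, then $|b|\le W-1$.*

*Proof.* A reduced pair of $\mathcal E$ satisfies $b\le W-1$ and $|b'|\le1-1/W$. If $|b-b'|>2$, a change of sign and a translation make the pair reduced, which gives the first claim. For the others, assume $b>1$. If $-1<b'<0$, the pair is reduced. If $0<b'<1$ and $b>2$, then $(b-1,b'-1)$ is reduced. ∎

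**Lemma 2.2.** *For every real quadratic $\alpha$, the set $\mathrm{Sp}(\alpha)$ contains the closure $S_\alpha$ of the set of numbers $m_\alpha(r,s)$, where $r\ne s$ lie in $\mathbf Q\cup\{\infty\}$.*

*Proof.* Suppose that $m_n=m_\alpha(r_n,s_n)$ tends to $c$. Write $w(\beta)=|\beta-\beta^\sigma|$. Evaluating the minimal polynomial of $\beta\in\Theta_\alpha$ at a rational $u$ of denominator $q$ gives
$$|u-\beta||u-\beta^\sigma|\ge \frac{w(\beta)}{q^2\sqrt\Delta}.$$
Hence $|u-\beta^\sigma|/w(\beta)\to\infty$ as $w(\beta)\to0$.

We construct rationals $u_1=0,u_2,\dots$ and a sequence $\epsilon_n$ decreasing to $0$. Given $u_n$, choose $\epsilon_n$ such that $w(\beta)\le\epsilon_n$ implies $|u_n-\beta^\sigma|\ge n\,w(\beta)$. Choose $\beta$ with $D(r_n,s_n;\beta,\beta^\sigma)<m_n+1/n$, and $\gamma\in\mathrm{PGL}_2(\mathbf Z)$ with $\gamma s_n=u_n$. Put $u_{n+1}=\gamma r_n$ and $\beta_n=\gamma\beta$.

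We may multiply $\gamma$ on the right by a high power of a parabolic element fixing $s_n$. This makes $u_{n+1},\beta_n,\beta_n^\sigma$ arbitrarily close to $u_n$, and $\gamma^{-1}\infty$ arbitrarily close to $s_n$. So we can arrange that $h(\beta_n)>n$ and
$$h(\beta_n)|u_{n+1}-\beta_n|=D(r_n,\gamma^{-1}\infty;\beta,\beta^\sigma)<m_n+1/n.$$
We can also arrange that $u_n$ tends to a Liouville number $\xi$ with
$$n|\xi-u_{n+1}|\le\min\{\epsilon_{n+1},1/h(\beta_n)\}.$$
Then $c_\alpha(\xi)\le c$.

Conversely, let $h(\beta)|\xi-\beta|\le c+1$ and $\epsilon_{n+1}<w=w(\beta)\le\epsilon_n$. Then $|\xi-u_{n+1}|\le w/n$ and $|u_{n+1}-\beta^\sigma|=O(w)$, whereas $|u_n-\beta^\sigma|\ge nw$. Therefore
$$m_n\le D(u_{n+1},u_n;\beta,\beta^\sigma)=h(\beta)|\xi-\beta|+O(1/n),$$
and $c_\alpha(\xi)\ge c$. ∎

For integers $v_i$ of either sign, which we call *digits*, write
$$\langle v_1,\dots,v_n\rangle=v_1-\frac1{\langle v_2,\dots,v_n\rangle},$$
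the empty fraction being $\infty$. For $|x|,|y|\le1/W$, put
$$\Phi(x,y)=\kappa\,\frac{(1-W|x|)(1-W|y|)}{1-xy}.$$
Then
$$\kappa\ge\Phi(x,y)\ge\kappa\bigl(1-W|x|-W|y|\bigr).\tag{2.1}$$

**Lemma 2.3.** *Let $\xi=\langle v_1,\dots,v_n\rangle$ with $n\ge1$ and all $|v_i|\ge t+1$, and let $|y_0|\le1/2$. For $1\le i\le n$, set*
$$x_i=\frac1{\langle v_{i+1},\dots,v_n\rangle},\qquad y_i=\frac1{v_i-y_{i-1}}.$$
*Let $(b,b')\in\mathcal E$ with $|b|>W$, and put $D=D(\xi,y_0;b,b')$. If $|b-v_1|\ge1/W$, then $D\ge\Phi(x_1,y_1)$. Otherwise, $D\ge\kappa$ or $D\ge\Phi(x_i,y_i)$ for some $i\ge2$.*

*Proof.* Put $p=|b-v_1|$ and $U=|b'-y_0|$. By Lemma 2.1 we have $|b'|>1$, so $U\ge1/W$, and
$$D\ge\kappa W\,\frac{|\xi-b|\,U}{|\xi-y_0|}.\tag{2.2}$$
Suppose that $p\ge1/W$. Then $(Wp-1)(U-1/W)\ge0$ and $|v_1-y_0|\le p+U+W-1/W$. Also $\xi=v_1-x_1$. Hence
$$WpU\ge p+U-\frac1W\ge|v_1-y_0|-W,\qquad |\xi-b|\ge p(1-W|x_1|).\tag{2.3}$$
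Inserting (2.3) in (2.2) gives $D\ge\Phi(x_1,y_1)$.

If $p<1/W$, the map $z\mapsto1/(v_1-z)$ sends $(\xi,y_0)$ to $(1/x_1,y_1)$, and $b$ to a number of modulus greater than $W$. We repeat the argument. If the digits run out, the pair has become $(\infty,y_n)$, and $D\ge\kappa WU\ge\kappa$. ∎

A rational is an *$N$-descendant* of a rational $r$ if it is reached from $r$ by finitely many steps, possibly none, each going to a Farey neighbour whose denominator is at least $N$ times larger. We always take $N\ge9$.

Let $r=\gamma\infty$ have denominator $q$, where $\gamma\in\mathrm{PGL}_2(\mathbf Z)$ and $y_0=\gamma^{-1}\infty\in[-1/2,1/2]$. The Farey neighbours of $r$ are the numbers $\gamma v$ with $v\in\mathbf Z$, and $\gamma v$ has denominator $q|v-y_0|$. By induction, every $N$-descendant of $r$ has the form $\gamma\langle v_1,\dots,v_n\rangle$ with all $|v_i|\ge N-1$.

**Corollary 2.4.** *If $r$ has denominator $q$ and $\xi$ is a $5W$-descendant of $r$, then $m(\xi,\infty)\ge1/(2W^2q^2)$.*

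*Proof.* Take $\gamma$ as above. For $(b,b')\in\mathcal E$, put $s=|r-b|/|b-b'|$. Lemma 2.1 gives
$$W\ge|\gamma^{-1}b-\gamma^{-1}b'|=\frac1{q^2s|r-b'|}\ge\frac1{q^2s(s+1)W}.$$
Thus $m(r,\infty)\ge(Wq)^{-2}$.

If $\xi\ne r$, put $\zeta=\gamma^{-1}\xi$, so that $m(\xi,\infty)=m(\zeta,y_0)$. For $|b|>W$, Lemma 2.3 and (2.1) give $D(\zeta,y_0;b,b')\ge\kappa/2$. For $|b|\le W$, we have
$$D(\zeta,y_0;b,b')=D(\infty,y_0;b,b')\frac{|\zeta-b|}{|\zeta-y_0|}\ge\frac{m(r,\infty)}2.\qquad∎$$

We call the graph of a function *nearly straight* if its difference quotients are nonzero, have the same sign, and have ratios at most $3/2$. Such a graph over an interval extends to one over $\mathbf R$.

**Lemma 2.5.** *Let $\Gamma$ be a nearly straight graph over $\mathbf R$, and let $N\ge10$. Let $r,r'$ be rationals with denominators $q,q'$. Suppose that $\Gamma$ contains $(r+u,r')$ and $(r,r'+u')$, where*
$$|u|\le\frac1{Nq^2},\qquad|u'|\le\frac1{q'^2}.$$
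*Then some sequence of pairs of $(N-1)$-descendants of $r$ and $r'$ converges to a point of $\Gamma$, while staying within $2|u|+2|u'|$ of $(r,r')$.*

*Proof.* If $u=0$, take the constant sequence. Otherwise put $\lambda=1/(|u|q^2)\ge N$. The Farey neighbours of $r$ on the side of $r+u$ lie at distance $1/(\lambda'q^2)$ from $r$ and have denominator $\lambda'q$, where $\lambda'$ runs through the positive elements of a coset of $\mathbf Z$. Replace $r$ by one with $|\lambda'-\lambda|\le1/2$.

The horizontal distance to $\Gamma$ becomes at most $|u|/(2\lambda')\le(\lambda'q)^{-2}$. The vertical distance becomes at most $3|u'|/(4\lambda')\le1/(Nq'^2)$. So the hypothesis holds again with the coordinates exchanged, and both distances have been divided by at least $10$. We iterate. ∎

## 3. The spectrum of the golden ratio

We keep $k$ arbitrary, for use in Section 4. Let $F_0=0,F_1=1,\dots$ be the Fibonacci numbers. For $j\ge1$, put
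$$\rho=\frac{F_{j-1}}{F_{j+1}},\qquad\varepsilon=\frac{(-1)^{j-1}}{F_{j+1}^2},\qquad \iota(z)=\rho+\frac{\varepsilon}{z-\rho}=1-[0;1^j,z-1],$$
where $1^j$ stands for $j$ ones. The map $\iota$ is an involution in $\mathrm{PGL}_2(\mathbf Z)$ and sends $[W,\infty]$ into $[0,1/2]$. With $P(\xi,\eta)=(\xi-\rho)(\eta-\rho)-\varepsilon$, we have
$$D(\xi,\iota\eta;b,\iota d)=\frac{2|\varepsilon|\,|\xi-b|\,|\eta-d|}{|P(\xi,\eta)P(b,d)|}=D(\eta,\iota\xi;d,\iota b).\tag{3.1}$$

A pair $(b,\iota d)\in\mathcal E$ is *central* if $|b|,|d|\le W$. The pair $(W,\iota W)$ is central: it corresponds to the sequence $\dots,1,k,1^j,k,1,\dots$. Set
$$M_j=\frac{2|\varepsilon|}{P(W,W)},\qquad f(\xi,\eta)=M_j\,\frac{(\xi-W)(\eta-W)}{P(\xi,\eta)}.$$

**Lemma 3.1.** *Every central pair satisfies $|P(b,d)|\le P(W,W)$. Hence, for $\xi,\eta>W$, the minimum of (3.1) over the central pairs is $f(\xi,\eta)$.*

*Proof.* If $|b-\rho|\le1$ or $|d-\rho|\le1$, then $|P(b,d)|\le W+\rho+|\varepsilon|\le P(W,W)$. The claim is also clear if $j=1$ and $bd>0$.

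In the remaining cases, $b<\rho$ implies $0<\iota d<1$, hence $b\ge1-W$ by Lemma 2.1. The same holds with $b$ and $d$ exchanged. So $b-\rho$ and $d-\rho$ lie in $[-A+1-2\rho,A]$, where $A=W-\rho$. This suffices if $\varepsilon<0$. If $\varepsilon>0$, we use in addition that $A(1-2\rho)>2\varepsilon$. ∎

We have $2/M_j=u_j^2+(-1)^j$, where $u_j=F_{j+1}W-F_{j-1}$. The Fibonacci recurrence gives $3/2\le u_{j+1}/u_j\le5/3$ for $j\ge2$. It follows that $M_j$ decreases to $0$ and
$$M_1=\kappa,\qquad\kappa/4\le M_2\le\kappa/3,\qquad M_{j+1}\ge M_j/3\quad(j\ge2).\tag{3.2}$$
For $k=1$ we have moreover $M_2>0.3\,\kappa$.

Fix $c\in(0,\kappa)$. Choose $j$ with $M_{j+1}\le c<M_j$, and define $z>W$ by
$$\theta:=\frac c{M_j}=\frac{z-W}{z-\rho}.$$
Expanding, we see that $f(\xi,\eta)=c$ is the equation of the hyperbola
$$(\xi-z)(\eta-z)=\delta,\qquad\delta=(z-W)(z-\iota W).\tag{3.3}$$
Put $a_0=\lfloor z\rfloor+1$ and $e_0=a_0-z\in(0,1]$. We claim that
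$$z\ge t+\tfrac12,\qquad\delta/e_0\ge z+1.\tag{3.4}$$

If $j=1$, then $z\ge4W/3$, and $z>3.7$ when $k=1$. If $j\ge2$, then $\theta\ge1/3$, so
$$z-W\ge W/2-1/4.\tag{3.5}$$
This gives the first inequality in all cases.

If $j=1$ or $k=1$, then $\iota W=1/W$ and $\delta=z(z-t)+1$. The second inequality follows, since either $z\ge t+1$, or $e_0\le1/2$ and $\delta\ge z/2+1$. If $j,k\ge2$, then (3.5) gives $\delta\ge1.6(z-1/2)\ge z+1$.

We now define digits $a_1,a_2,\dots$. Start with $z_0=z$ and $\delta_0=\delta$. As long as $e_n\ne0$, define the integer $a_{n+1}$ and the next parameters by
$$e_{n+1}=a_{n+1}-z_n-\frac{\delta_n}{e_n}\in\Bigl(-\frac12,\frac12\Bigr],\qquad z_{n+1}=\frac1{e_n},\qquad\delta_{n+1}=\frac{\delta_n}{e_n^2}.$$
For $n\ge1$, let $\xi_n=\langle a_0,a_2,\dots\rangle$ and $\eta_n=\langle a_1,a_3,\dots\rangle$, where only the digits of index at most $n$ are used.

**Lemma 3.2.** *We have $a_1>2z+1/2$, and $|a_n|>a_1$ for $n\ge2$. If $e_n=0$, then $(\xi_n,\eta_n)$ lies on (3.3). If the algorithm does not stop, then $|a_n|\to\infty$ and $(\xi_n,\eta_n)$ tends to a point of (3.3).*

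*Proof.* Put $N_n=\delta_n/|e_n|$, so that $N_{n+1}\ge2N_n$. By (3.4), we have $2z+1/2<a_1<2N_0$. Furthermore,
$$z_{n+1}+\frac{\delta_{n+1}}{e_{n+1}}=\frac{e_{n+1}+\delta_n/e_n}{e_ne_{n+1}}.$$
For $n=0$, this gives $|a_2|\ge2(a_1-z)-1/2>a_1$. For $n\ge1$, it gives $|a_{n+2}|\ge4N_n-5/2>a_1$.

Write $\zeta_0=\xi$, $\zeta_1=\eta$ and $\zeta_n=a_n-1/\zeta_{n+2}$. Equation (3.3) is the case $n=0$ of
$$(e_n-1/\zeta_{n+2})(\zeta_{n+1}-z_n)=\delta_n.$$
Substituting $\zeta_{n+1}-z_n=\delta_n/e_n+e_{n+1}-1/\zeta_{n+3}$ turns this into the same equation with $n+1$ in place of $n$. Consequently:

(∗) *Replacing the last digit $a_n$ of $(\xi_n,\eta_n)$ by the real number $a_n-e_n$ gives a point of (3.3).*

The remaining assertions follow. ∎

Call a rational point $(\xi,\eta)$ *admissible* if $\xi=\langle a_0,\dots\rangle$ and $\eta=\langle a_1,\dots\rangle$, where all further digits have modulus greater than $a_1$.

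**Lemma 3.3.** *There is $\omega>0$, depending only on $k$ and $c$, such that $D(\xi,\iota\eta;b,\iota d)\ge c+2\omega$ whenever $(\xi,\eta)$ is admissible, $|f(\xi,\eta)-c|<\omega$, and $(b,\iota d)\in\mathcal E$ is not central.*

*Proof.* We apply Lemma 2.3 to $(\xi,\iota\eta)$ if $|b|>W$, and to $(\eta,\iota\xi)$ otherwise. Apart from the number $y_1$ attached to $\xi$, all the $x_i$ and $y_i$ with $i\ge1$ have modulus at most $1/(a_1-1/2)<1/(2z)$. By (2.1) and (3.2), the corresponding values of $\Phi$ are at least
$$\kappa\Bigl(1-\frac{2W}{a_1-1/2}\Bigr)>\kappa\Bigl(1-\frac Wz\Bigr)\ge c.$$
It remains to treat the case $|b|>W$ and $|b-a_0|\ge1/W$. Write $\xi=a_0-x$, so that $|x|\le1/(a_1+1/2)$.

*Suppose that $j\ge2$.* Then $a_0-W\ge1.38$, whence
$$1-Wy_1\ge\frac{a_0-W-1/2}{a_0-1/2}\ge0.63\,\frac{a_0-W}{a_0-1/2}\ge0.63\,\theta.$$
By (3.5) we have $W|x|<1/3$. Also $|xy_1|<0.04$. Thus $D\ge\Phi(x,y_1)\ge0.4\,\kappa\theta\ge1.2\,c$.

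*Suppose that $j=1$.* Put $y=1/\eta$, $s=a_0-W$ and $L=(a_0-x-y)/\kappa$. Then $Ws>3$, $y<1/(2W)$, and
$$Lf=(s-x)(1-Wy).$$
Since $\eta\le a_1+1/8$, the difference $y-|x|$ has a positive lower bound. We use (2.2) and (2.3) in three cases.

- If $x\ge0$, then $LD\ge(1-Wx)(s-y)=Lf+(y-x)(Ws-1)$.
- If $x<0$ and $b<a_0$, then $|\xi-b|\ge p$, so $LD\ge s-y$. On the other hand, $Lf\le s+y-Wsy\le s-2y$.
- If $x<0$ and $b>a_0$, then Lemma 2.1 gives $U\ge s+2/W-y\ge s-x+1/W$. So $LD\ge(1-Wy)U\ge Lf+1/(2W)$.

In each case $D-f$ has a positive lower bound depending only on $k$ and $c$. ∎

*Proof of Theorem 1.1.* Take $k=1$, so that $m=m_\varphi$. For $c\in(0,\kappa)$, Lemmas 3.1 to 3.3 show that $m_\varphi(\xi_n,\iota\eta_n)$ tends to $c$, or equals $c$ when the algorithm stops. By Lemma 2.2, we get $[0,\kappa]\subset S_\varphi\subset\mathrm{Sp}(\varphi)$. The reverse inclusion is Bugeaud's theorem [1]. It is also the case $k=1$ of Proposition 5.1 below. ∎

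## 4. Intervals in $\mathrm{Sp}(\alpha)$ for a $k$-bounded $\alpha$

We treat in turn the bottom, the middle and the top of $[0,\mu(\alpha)]$. In this section, implied constants depend only on $k$.

**Proposition 4.1.** *There is $c_*>0$, depending only on $k$, such that $[0,c_*]\subset S_\alpha$ for every $k$-bounded $\alpha$.*

*Proof.* Let $c>0$ be small. Among the finitely many reduced pairs of $\mathcal E_\alpha$, let $(b_0,b_0')$ have $b_0$ maximal. Then $b_0\ge\varphi$. Write $-b_0'=[0;w_1,w_2,\dots]$. For $\eta\in J=[t+1,t+2]$, put
$$y=y(\eta)=-[0;w_1,\dots,w_n,\eta],$$
and let $Q$ be the denominator of $[0;w_1,\dots,w_n]$. Then $|y'|\asymp Q^{-2}$, $|y''|\ll Q^{-2}$ and $|y-b_0'|\ll Q^{-2}$. For every reduced pair of $\mathcal E_\alpha$ we have $|y-b'|\gg Q^{-2}$, because $b'$ does not lie in $y((k+1,\infty))$.

We also have
$$m(y,\infty)\gg\min\{Q^{-2},m(\eta,\infty)\}.\tag{4.1}$$
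Indeed, $(y,\infty)$ is equivalent to $(\eta,r)$, where $r\in[-1,0]$ has denominator $Q$. For $(b,b')\in\mathcal E$, Lemma 2.1 shows that $|\eta-b|\ge1/2$ or $|r-b'|\ge1/2$. Accordingly, $D(\eta,r;b,b')\gg m(r,\infty)\gg Q^{-2}$ or $D(\eta,r;b,b')\gg m(\eta,\infty)$.

Fix $R$ large in terms of the constants above, and choose $n$ with $Rc\le Q^{-2}\le(k+1)^2Rc$. For a reduced pair of $\mathcal E_\alpha$, put
$$T_b(\eta)=\frac{2|y-b'|}{c\,(b-b')}\ge2,\qquad\psi_b(\eta)=b+\frac{b-y}{T_b(\eta)-1}.$$
For $\xi>b$, the quantity $D(\xi,y;b,b')$ increases with $\xi$ and equals $c$ at $\xi=\psi_b(\eta)$. So its minimum over the reduced pairs equals $c$ on the graph of $\psi=\max_b\psi_b$.

We have $|T_b'|\asymp1$ and $|T_b''|\ll1$. Hence all the $\psi_b$ are bounded, together with their first two derivatives. Since $T_{b_0}\ll1$, we have $\psi-b_0\gg1$. At a point where $\psi=\psi_b$, it follows that $\psi_b-b\gg1$. Thus $T_b\ll1$ there, and $|\psi_b'|\gg1$ if $c$ is small.

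Therefore $|\psi'|\asymp1$ almost everywhere. Moreover $\psi+C\eta^2$ is convex for some $C\ll1$, so $\psi'$ has total variation $O(1)$. Consequently the graph of $\psi$ is nearly straight over a subinterval $J'$ of length $\gg1$.

Choose a rational $r_1$ of denominator $q_1\ll1$ in the middle third of $\psi(J')$. Given $M$, Dirichlet's theorem provides a rational $r_2$ of denominator $q_2\le M$ within $1/(q_2M)$ of the preimage of $r_1$ in $J'$. The distance from $(r_1,r_2)$ to the graph is at most $q_2^{-2}$ in the direction of $\eta$, and is $O(1/M)$ in the direction of $\xi$.

For a large constant $M$, Lemma 2.5 applies with $N=5W+1$. It yields rational points $(\xi,\eta)$ tending to a point of the graph. By Corollary 2.4, they satisfy $m(\xi,\infty)\gg1$ and $m(\eta,\infty)\gg1$.

It remains to bound $D=D(\xi,y;b,b')$ for the pairs that are not reduced. If $b'\notin(-1,0)$, then $|y-b'|\gg1$, so $D\gg m(\xi,\infty)\gg1$. If $b<1$, then $D\ge m(y,\infty)/5$, since $\xi>\varphi$. By (4.1) and the choice of $R$, we get $D\ge2c$ in both cases when $c$ is small. Hence $m_\alpha(\xi,y(\eta))\to c$. ∎

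Let $V_{j,n}$ denote the word $(1,k)^n\,1^j\,(k,1)^n$. If $\alpha$ is $k$-bounded and contains $V_{j,n}$, then $\mathcal E_\alpha$ has a central pair $(b,\iota d)$ with $b,d=W-o(1)$ as $n\to\infty$.

**Proposition 4.2.** *Every $c\in(0,\kappa)$ has a neighbourhood $I$ for which there are $j,n$ such that $I\subset S_\alpha$ whenever $\alpha$ is $k$-bounded and contains $V_{j,n}$.*

*Proof.* We use the construction of Section 3. Let $Z$ be the point of (3.3) given by Lemma 3.2, and let $\omega$ be as in Lemma 3.3. We have
$$\partial_\xi\log f=\frac1{\xi-W}-\frac1{\xi-\iota\eta}>0,$$
and likewise for $\eta$. Choose a square $\Sigma$ centred at $Z$ on which $|f-c|<\omega$ and each partial derivative of $f$ varies by less than one per cent.

Let $f_\alpha$ be the infimum of (3.1) over the central pairs of $\mathcal E_\alpha$. On $\Sigma$ we have $f\le f_\alpha\le f+o(1)$ as $n\to\infty$, uniformly in $\alpha$. By Lemma 3.1, a central pair contributes at least
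$$f(\xi,\eta)\,\frac{(\xi-b)(\eta-d)}{(\xi-W)(\eta-W)}.$$
So only pairs with $b,d=W-o(1)$ matter, and for those (3.1) is $C^1$-close to $f$. If $n$ is large and $c'$ is close to $c$, the set $\{f_\alpha=c'\}$ in $\Sigma$ is therefore a nearly straight graph, as close to (3.3) as we wish.

Put $N=a_1+3$. We claim that some admissible point, arbitrarily close to $Z$, satisfies the inequalities of Lemma 2.5 strictly with respect to (3.3), possibly after exchanging the coordinates. If the algorithm stops, take $Z$ itself. Otherwise take $(\xi_i,\eta_i)$ with $i$ large. Let $q'$ be the denominator of the coordinate ending with $a_i$, and $q$ that of the other. By (∗), applied at the indices $i$ and $i+1$, the two distances to (3.3) are less than $1/q'^2$ and $1/((|a_{i+1}|-2)q^2)$. This proves the claim.

The strict inequalities persist for $\{f_\alpha=c'\}$ when $n$ is large and $c'$ is close to $c$. Lemma 2.5 then gives admissible points of $\Sigma$ along which $f_\alpha\to c'$. By Lemma 3.3, $m_\alpha(\xi,\iota\eta)\to c'$ along these points. ∎

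**Proposition 4.3.** *There are $c^*<\kappa$ and $n$ such that $[c^*,\mu(\alpha)]\subset S_\alpha$ whenever $\alpha$ is $k$-bounded and contains $V_{1,n}$.*

*Proof.* Take $j=1$, so that $\iota z=1/z$. Put $\Lambda=\kappa W$ and $\mu=\mu(\alpha)$. In the coordinates $x=1/\xi$ and $y=1/\eta$, the infimum of (3.1) over the central pairs of $\mathcal E_\alpha$ is
$$g(x,y)=\inf\frac{2(1-bx)(1-dy)}{|bd-1|(1-xy)}.$$
We consider it on $[-\nu,\nu]^2$, where $\nu$ is small and $n$ is large in terms of $\nu$. It satisfies $g(x,y)=g(y,x)=g(-x,-y)$. A pair that is not central contributes at least $\Lambda$ to $m_\alpha(\infty,0)$, so $g(0,0)=\mu=\kappa+o(1)$.

By the proof of Lemma 3.1, only pairs with $(b,d)$ close to $\pm(W,W)$ matter in $g$. On $[0,\nu]^2$, only those close to $(W,W)$ matter. Thus $g$ is $1.01\Lambda$-Lipschitz in each variable, and on $[0,\nu]^2$ its difference quotients in each variable lie between $-1.01\Lambda$ and $-0.99\Lambda$.

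Suppose that $\xi,\eta$ are rational and that all their digits have modulus greater than $2/\nu$. We claim that
$$m_\alpha(\xi,y)\ge\min\bigl\{\mu,\ g(x,y),\ \min_{i\ge1}g(x_i,y_i)\bigr\},\tag{4.2}$$
where the $(x_i,y_i)$ are attached by Lemma 2.3 to $(\xi,y)$ and to $(\eta,x)$.

To see this, take a pair that is not central and follow the proof of Lemma 2.3. If the digits run out, then $D\ge\Lambda(1-\nu)>\mu$. Otherwise we reach a step $i$ at which $|b-v_i|\ge1/W$. If $|b'-v_i|\le W$, the next image of the pair is central, and $D\ge g(x_i,y_i)$.

If $|b'-v_i|>W$, then $|b-v_i|>1$ by Lemma 2.1. At this step, let $L\ge1/\nu$ be the denominator in (2.2). The two distances in the numerator are at least $1-\nu$, and their sum is at least $L-W$. Hence $D\ge\Lambda(1-O(\nu))>\mu$. This proves (4.2).

Now let $c=g(x^*,0)$ with $0<x^*\le\nu/2$. These values cover $[c^*,\mu)$ for some $c^*<\kappa$ independent of $\alpha$. In $[0,\nu]^2$, the set $\{g=c\}$ is a graph with slopes between $-1.03$ and $-0.98$. Put $a=\lfloor1/x^*\rfloor+1$. The graph contains a point $(1/a,y^*)$ with $0<y^*\le1.1/a^2$.

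Let $a'$ be an integer nearest to $1/y^*$, so that $a'\ge0.9a^2$. The horizontal and vertical distances from $(1/a,1/a')$ to the graph are at most $0.53/a'^2$. Hence Lemma 2.5 applies with $N=3a'/2$. We obtain points with $\xi=\langle a,\dots\rangle$ and $\eta=\langle a',\dots\rangle$ along which $g(x,y)\to c$. All their further digits have modulus at least $3a'/2-2$.

The first pair attached to $\xi$ satisfies $|x_1|\le0.7/a'$ and $y_1=1/(a-y)=x+O(y/a^2)$, while $y\ge0.99/a'$. Therefore
$$g(x_1,y_1)\ge g(x,0)-1.01\Lambda|x_1|-O(y/a^2)\ge g(x,y).$$
Every other pair satisfies $|x_i|+|y_i|\le2/a'$, so
$$g(x_i,y_i)\ge\mu-\frac{2.02\Lambda}{a'}>\mu-\frac{0.99\Lambda}a\ge c.$$
By (4.2), and since $m_\alpha(\xi,y)\le g(x,y)$, we get $m_\alpha(\xi,y)\to c$. ∎

Cover $[c_*,c^*]$ by finitely many of the neighbourhoods in Proposition 4.2. With Lemma 2.2, we obtain the following.

**Corollary 4.4.** *There is a finite set of words over $\{1,k\}$ such that $[0,\mu(\alpha)]\subset\mathrm{Sp}(\alpha)$ for every $k$-bounded $\alpha$ containing them.*

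## 5. Hurwitz constants and gaps in the spectra

Let $K$ denote the continuant. Let $\xi=[a_0;a_1,\dots]$ be an irrational number outside $\Theta_\alpha$. Given a factor $w=a_{i+1}\dots a_{i+r}$, put
$$X=[a_{i+r+1};a_{i+r+2},\dots],\qquad Y=[a_i;a_{i-1},\dots,a_1].$$
The map $\gamma_i(z)=[a_0;a_1,\dots,a_i,z]$ sends $([w,X],-1/Y)$ to $(\xi,\infty)$.

If $\alpha$ contains $w$, then $\mathcal E_\alpha$ has a reduced pair $([w,b],-1/d)$, where $\lfloor d\rfloor$ and $\lfloor b\rfloor$ are the letters on either side of that occurrence of $w$. Computing the cross-ratio, we find that $\beta=\gamma_i([w,b])$ satisfies
$$h(\beta)|\xi-\beta|=\frac{2|X-b||Y-d|}{K(Y,w,X)K(d,w,b)}\le\frac2{K(w)^2}\Bigl|\frac1b-\frac1X\Bigr|\Bigl|\frac1d-\frac1Y\Bigr|.\tag{5.1}$$
Formulas of this kind are used in [1, 7].

For a fixed pair of $\mathcal E_\alpha$, at least one member of its image under $\gamma_i$ is within $o(1)$ of $\xi$ as $i\to\infty$. A bounded interval contains only finitely many elements of $\Theta_\alpha$ with bounded $h$. So $h\to\infty$ along these images, and any bound obtained from finitely many pairs for infinitely many $i$ is a bound for $c_\alpha(\xi)$.

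**Proposition 5.1.** *Let $n$ be large in terms of $k$. If $\alpha$ is $k$-bounded and contains all words of length $n$ over $\{1,\dots,k\}$, then $c_\alpha(\xi)\le\mu(\alpha)$ for every $\xi$.*

*Proof.* Recall that $\mu(\alpha)\ge\kappa$. Suppose first that $\xi$ has, arbitrarily far out, factors $w$ over $\{1,\dots,k\}$ with $K(w)\ge W$. We may take them of bounded length. Then (5.1) gives $c_\alpha(\xi)\le2/W^2<\kappa$.

Otherwise the maximal blocks $w$ of letters at most $k$ eventually have bounded length. Suppose that infinitely many have $K(w)\ge2$. We use an occurrence of $kwk$ in $\alpha$, so that $k<b,d<k+1\le X,Y$. The middle term of (5.1) is then at most
$$\frac2{K(w)K(k,w,k)}\le\frac2{4k^2+4k}<\kappa.$$

Two cases remain. If infinitely many maximal blocks consist of the single letter $1$, we apply $z\mapsto z/(z-1)$ to $([1,X],-1/Y)$ and obtain $(X+1,1/(Y+1))$. If all partial quotients eventually exceed $k$, we use $(X,-1/Y)$ with $w$ empty. In both cases $X,Y\ge k+1$. Write the pair as $(1/x,y)$. By symmetry we may assume $|y|\le x$.

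As seen in the proof of Proposition 4.3, $\mu(\alpha)$ is attained by a pair $(b,1/d)$ with $1\le d\le b\le W$. For this pair,
$$D(1/x,y;b,1/d)=\mu(\alpha)\,\frac{|1-bx||1-dy|}{1-xy}.$$
If $x\le1/b$, the numerator is at most $1-d^2x^2\le1-xy$. If $x>1/b$, we are in the second case, with $X\le Y$ after a possible exchange. The fraction is then
$$\frac{(b-X)(Y+d)}{XY+1}\le\frac{Y+W}{2Y+1}\le1.\qquad∎$$

*Proof of Theorem 1.2.* Combine Corollary 4.4 and Proposition 5.1. ∎

*Proof of Theorem 1.3.* Here implied constants depend only on $\ell$. For $2\le i\le\ell+1$, put $\tau_i=[\overline i\,]$. We choose, in this order, large and rapidly increasing constants $C_2,\dots,C_{\ell+1}$, then a large integer $L$, then a large $k$, and finally a large $n$.

Let $n_i$ be the greatest integer with $\tau_i^{2n_i}\le k^2/C_i$. Since $k$ is large, $n_i>L$. Call a word over $\{1,\dots,k\}$ *allowed* if it contains no run of $n_i+1$ letters $i$, for $2\le i\le\ell+1$. Let the period of $\alpha$ be the concatenation of all allowed words of length $n$, each followed by the letter $k$. Words over $\{1,k\}$ are allowed, so Corollary 4.4 gives $[0,\mu(\alpha)]\subset\mathrm{Sp}(\alpha)$. Also $\mu(\alpha)\le2\kappa\le4/k^2$.

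We claim that $c_\alpha(\tau_i)\asymp\tau_i^{-2n_i}\asymp C_i/k^2$. The upper bound follows from (5.1), with $w$ a run of $n_i$ letters $i$.

For the lower bound, suppose that $E=h(\beta)|\tau_i-\beta|$ is small and $h(\beta)$ is large. Then $D(\tau_i,\tau_i^\sigma;\beta,\beta^\sigma)\asymp E$. In the coordinate $\chi(z)=(z-\tau_i)/(z-\tau_i^\sigma)$, this means that $|\chi(\beta)/\chi(\beta^\sigma)|\asymp E$. The map $z\mapsto1/(z-i)$ multiplies $\chi$ by $-\tau_i^2$. Applying a suitable power of it, we obtain $(b,b')\in\mathcal E_\alpha$ with
$$|b-\tau_i|\ll\sqrt E,\qquad|b'-\tau_i^\sigma|\ll\sqrt E.$$
This pair is reduced, and its sequence contains a run of $r$ letters $i$ with $\tau_i^{-2r}\ll E$. Since $r\le n_i$, the claim follows.

By the choice of the $C_i$, the $\ell$ numbers $c_\alpha(\tau_i)$ are distinct and exceed $\mu(\alpha)$. The invariance of $D$ shows that $c_\alpha$ is constant on $\mathrm{PGL}_2(\mathbf Z)$-orbits. It remains to prove that $c_\alpha(\xi)\le\mu(\alpha)$ when $\xi$ is equivalent to no $\tau_i$.

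If $\xi$ has only finitely many forbidden runs, the proof of Proposition 5.1 applies, since it then uses only allowed words.

Otherwise, for some $i$, a run of $n_i$ letters $i$ is followed infinitely often by a different letter. Extend such a run to a word $w$ by appending the next $L$ letters of $\xi$, stopping earlier if we meet a letter greater than $k$. The word $wk$ is allowed, so $\alpha$ contains it.

If all $L$ letters were appended, (5.1) is at most $2/K(w)^2\ll C_i\varphi^{-2L}k^{-2}$. If not, then $X,b>k$, and (5.1) is at most $2/(kK(w)^2)\ll C_ik^{-3}$. By the choice of $L$ and $k$, both bounds are less than $\kappa$. Therefore
$$\mathrm{Sp}(\alpha)=[0,\mu(\alpha)]\cup\{c_\alpha(\tau_2),\dots,c_\alpha(\tau_{\ell+1})\}.\qquad∎$$
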